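# False discovery rate control with an empirical null, without sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ Gaussian variables with a common unknown variance, more than half of which share an unknown mean. We want to identify the others while controlling the false discovery rate, which is Efron's empirical null problem. For arbitrary non-null distributions, it is known that the Benjamini–Hochberg procedure that knows the null can be mimicked only if the non-null proportion is $o(1/\log n)$. We show that for arbitrary mean shifts there is no sparsity boundary. We construct a procedure that controls the false discovery rate at level $\alpha$ for every $n$. With probability tending to one, it makes all the discoveries of the oracle at level $\alpha(1-O(1/\log\log n))$, uniformly over non-null proportions bounded away from $1/2$. The proof reads the Benjamini–Hochberg threshold as the outcome of successive tests on the tail of the data. A lower bound shows that the loss is optimal up to the power of $\log\log n$.

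## 1. Introduction

In large-scale testing, the bulk of the test statistics often fails to follow the theoretical null distribution. Efron (2004, 2008) proposed to replace it by an *empirical null* $\mathcal N(\theta,\sigma^2)$, fitted to the same data. The standard model for studying this proposal is

$$X_i=\mu_i+\sigma Z_i,\qquad i=1,\dots,n,\tag{1}$$

where the $Z_i$ are i.i.d. standard Gaussian. A proportion $1-\varepsilon>1/2$ of the $\mu_i$ equal $\theta$, and the others are arbitrary. None of $\theta,\sigma,\varepsilon$ is known.

Estimation of the null in this model is well understood. Jin and Cai (2007) and Cai and Jin (2010) introduced Fourier estimators, under regularity conditions on the non-null means. Kotekal and Gao (2025) removed these conditions and found the minimax rates. For fixed $\varepsilon>0$, the rate for $\theta$ is $\sigma/\sqrt{\log n}$. Wang, Chai and Gao (2026) studied confidence intervals that adapt to $\varepsilon$, motivated by the effect of this uncertainty on multiple testing.

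Less is known about the testing problem itself. The benchmark is the *oracle*, namely the procedure of Benjamini and Hochberg (1995) run with the true $\theta$ and $\sigma$. Roquain and Verzelen (2022) allow arbitrary non-null distributions. They prove that the oracle can be mimicked, with asymptotic control of the false discovery rate (FDR), if and only if $\varepsilon\log n\to0$. Carpentier, Delattre, Roquain and Verzelen (2021) treat one-sided alternatives, for which a conservative estimate of the null can be plugged in. For model (1) with shifts of both signs, the best guarantee we know of is the one inherited from Roquain and Verzelen. To our knowledge it has remained open how large $\varepsilon$ may be.

The estimation rates suggest an answer. An error $\delta\sigma$ in $\theta$ multiplies a $p$-value at $t$ standard deviations by about $e^{\pm t\delta}$, and the oracle threshold can be of order $\sqrt{\log n}$. One would therefore ask for $\delta=o(1/\sqrt{\log n})$, which is impossible for fixed $\varepsilon$. This points to the boundary $\varepsilon\to0$.

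We prove that this heuristic is wrong: the oracle can be mimicked uniformly over $\varepsilon\le\bar\varepsilon$, for every $\bar\varepsilon<1/2$. Moreover, our procedure controls the FDR at every sample size, as soon as the null hypotheses form a majority.

The idea comes from the work of Carpentier and Kim (2014) on the tail coefficient of a Pareto-like distribution; see also Hoffmann and Nickl (2011). There, the attainable precision depends on an unknown second order parameter. Carpentier and Kim compare the weighted empirical tail with a family of envelopes, up to a horizon set by the noise. The outcome of these successive tests fixes the width of the confidence interval. In model (1), the second order parameter is a point $t$ at which the tail of the data is still within a constant factor of the null tail. We show that $\theta$ can then be located to within $\sigma/(t\log\log n)$. The Benjamini–Hochberg procedure performs exactly these envelope tests, and its threshold is the first point at which one of them rejects. So a high threshold, which demands an accurate null, also certifies that an accurate null is available.

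Several tools are borrowed. Maximizing $p$-values over a confidence set is due to Berger and Boos (1994). Confidence sets obtained from a Kolmogorov–Smirnov band are used by Roquain and Verzelen (2022) and Ignatiadis and Wager (2022). Hadamard-type interpolation was used for mixture problems by Polyanskiy, Suresh and Wu (2017). Our lower bound matches characteristic functions at low frequencies, as in Cai and Jin (2010) and Jacod and Reiss (2014).

## 2. Setting

Let $\mathcal S$ be the set of $(\mu,\sigma)\in\mathbb R^n\times(0,\infty)$ such that more than $n/2$ coordinates of $\mu$ share a value $\theta$. We write

$$\mathcal H_0=\{i:\mu_i=\theta\},\qquad \varepsilon=1-|\mathcal H_0|/n,\qquad \mathcal S(\bar\varepsilon)=\{(\mu,\sigma)\in\mathcal S:\varepsilon\le\bar\varepsilon\}.$$

Let $\phi$, $\Phi$ and $\bar\Phi=1-\Phi$ be the standard Gaussian density, distribution function and tail. The average distribution of the data is

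$$F(x)=\frac1n\sum_{i=1}^n\Phi\Big(\frac{x-\mu_i}{\sigma}\Big).$$

We use the same letter for a law and for its distribution function.

A *procedure* is a set $R\subseteq\{1,\dots,n\}$ computed from the data, possibly with independent randomization. Its FDR is the expectation of the false discovery proportion $|R\cap\mathcal H_0|/\max(|R|,1)$.

The oracle $p$-values are $p_i^*=2\bar\Phi(|X_i-\theta|/\sigma)$. The oracle at level $\beta$ is

$$\mathrm{BH}^*(\beta)=\{i:p_i^*\le\beta k/n\},\qquad k=\max\big\{j\ge0:\#\{i:p_i^*\le\beta j/n\}\ge j\big\}.$$

It has exactly $k$ elements. Throughout, $\alpha\in(0,1)$ is fixed and $n\ge3$.

**Definition 2.1 ($\alpha$-uniform procedure).** A procedure is $\alpha$-uniform over a set of parameters if its FDR is at most $\alpha$ at every point of this set.

**Definition 2.2 (mimicking the oracle).** A sequence of procedures $R_n$ mimics the oracle over $\mathcal S(\bar\varepsilon)$ if, for some $\eta_n\to0$,

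$$\sup_{\mathcal S(\bar\varepsilon)}\mathbb P\big(\mathrm{BH}^*(\alpha(1-\eta_n))\not\subseteq R_n\big)\to0.$$

This follows the criterion of Roquain and Verzelen (2022), who compare proportions of true discoveries. Inclusion of the rejection sets is a stronger requirement.

Finally, for $D\ge2$ and $t\ge0$, we say that *the envelope holds at $t$* if

$$F\big(\{x:|x-\theta|\ge\sigma t\}\big)\le D\,\bar\Phi(t).\tag{2}$$

It always holds at $t=0$. We use the notation

$$L_n=\log\log n,\qquad T_n=\tfrac12\sqrt{\log n},\qquad \xi_n=e^{-\sqrt{\log n}}.$$

## 3. Main results

We first build a confidence set for the null whose size adapts to the envelope (2). We then turn it into a testing procedure, and finish with a lower bound.

### 3.1. A uniform and adaptive confidence set for the null

Let $m=\lceil\sqrt n\rceil$. Draw a uniformly random subset $I\subseteq\{1,\dots,n\}$ of size $m$, independently of the data. Let $\hat F_I$ be the empirical distribution function of $(X_i)_{i\in I}$, and set $\rho_n=2\sqrt{\log(n)/m}$.

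Define $C_n$ as the set of $(\varepsilon',\theta',\sigma')\in[0,1/2]\times\mathbb R\times(0,\infty)$ for which some probability measure $Q'$ satisfies

$$\|F'-\hat F_I\|_\infty<\rho_n,\qquad F'=\big((1-\varepsilon')\delta_{\theta'}+\varepsilon'Q'\big)*\mathcal N(0,\sigma'^2).\tag{3}$$

Let $E$ be the event $\{\|\hat F_I-F\|_\infty<\rho_n\}$.

**Theorem 3.1.**

**A.** For every $(\mu,\sigma)\in\mathcal S$ we have $\mathbb P(E)\ge1-2/n$, and $(\varepsilon,\theta,\sigma)\in C_n$ on $E$.

**B.** Let $\bar\varepsilon<1/2$ and $D\ge2$. There are $K$ and $n_0$, depending only on $\bar\varepsilon$ and $D$, such that the following holds on $E$ for $n\ge n_0$ and $(\mu,\sigma)\in\mathcal S(\bar\varepsilon)$. For every $t\in[0,T_n]$ at which the envelope holds, and every $(\varepsilon',\theta',\sigma')\in C_n$,

$$(1+t)\frac{|\theta'-\theta|}{\sigma}+(1+t)^2\Big|\frac{\sigma'^2}{\sigma^2}-1\Big|\le K\,\frac{\varepsilon+\varepsilon'+\xi_n}{L_n}.\tag{4}$$

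The set $C_n$ depends on none of $t$, $D$ and $\bar\varepsilon$. When the envelope holds at $t=T_n$, it locates $\theta$ more accurately than the minimax rate $\sigma/\sqrt{\log n}$, by a factor $\log\log n$.

### 3.2. Mimicking the oracle without sparsity

From $C_n$ we form upper confidence bounds for the two tails of the null component,

$$S_+(x)=\sup_{C_n}\,(1-\varepsilon')\,\bar\Phi\Big(\frac{x-\theta'}{\sigma'}\Big),\qquad S_-(x)=\sup_{C_n}\,(1-\varepsilon')\,\Phi\Big(\frac{x-\theta'}{\sigma'}\Big).$$

They are lower semicontinuous in $x$ and the data, hence measurable. Put

$$\bar p(x)=2\min\{S_+(x),S_-(x)\},\qquad \alpha_n=\alpha-\frac{2+2m(1+\log n)}{n}.$$

We run the Benjamini–Hochberg rule outside $I$, and apply the resulting threshold to all observations:

$$\hat k=\max\big\{j\ge0:\#\{i\notin I:\bar p(X_i)\le\alpha_nj/n\}\ge j\big\},\qquad R_n=\{i:\bar p(X_i)\le\alpha_n\hat k/n\}.\tag{5}$$

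If $C_n$ is empty, $\alpha_n\le0$ or $\hat k=0$, we set $R_n=\emptyset$.

**Theorem 3.2.**

**A.** For every $n$, the procedure $R_n$ is $\alpha$-uniform over $\mathcal S$.

**B.** Let $\bar\varepsilon<1/2$. There are $K$ and $n_0$, depending only on $\alpha$ and $\bar\varepsilon$, such that for $n\ge n_0$ and every $(\mu,\sigma)\in\mathcal S(\bar\varepsilon)$, with probability at least $1-n^{-1/5}$,

$$\mathrm{BH}^*\big(\alpha(1-\eta_n)\big)\subseteq R_n\subseteq\mathrm{BH}^*\Big(\frac{\alpha}{1-\varepsilon}\Big),\qquad \eta_n=K\,\frac{\varepsilon+\xi_n}{\log\log n}.$$

In particular, $R_n$ mimics the oracle over $\mathcal S(\bar\varepsilon)$ for every $\bar\varepsilon<1/2$.

No condition is placed on the size, sign or separation of the non-null means. The value $1/2$ is the limit of identifiability, since two groups of equal size can exchange their roles. The procedure on the right-hand side is the oracle that also knows $\varepsilon$.

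### 3.3. A lower bound

The loss in Theorem 3.2 vanishes slowly. The next result shows that this is a feature of the problem, even if we only count rejections.

**Theorem 3.3.** There is an absolute constant $c>0$ with the following property. Let $\bar\varepsilon\in(0,1/2)$ and $\eta_n'=c\,\bar\varepsilon/(\log\log n)^5$. For $n$ large enough, every procedure $R$ that is $\alpha$-uniform over $\mathcal S(\bar\varepsilon)$ satisfies

$$\sup_{\mathcal S(\bar\varepsilon)}\mathbb P\Big(|R|<\big|\mathrm{BH}^*\big(\alpha(1-\eta_n')\big)\big|\Big)\ge\eta_n'.$$

*Remark.* Consider the smallest $\eta$ for which an $\alpha$-uniform procedure contains $\mathrm{BH}^*(\alpha(1-\eta))$ with probability at least $1-\eta$, throughout $\mathcal S(\bar\varepsilon)$. By Theorems 3.2 and 3.3, its order lies between $(\log\log n)^{-5}$ and $(\log\log n)^{-1}$. We have not determined the exact power.

## 4. Discussion

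### 4.1. Construction of the procedure

The only input of $R_n$ is $\alpha$. For fixed $(\theta',\sigma')$, the largest weight $1-\varepsilon'$ allowed by (3) is the value of a linear programme in the mixing measure. We do not study its numerical solution.

The subsample $I$ makes the function $\bar p$ independent of the observations that determine $\hat k$, which gives exact control of the FDR. The term $2m(1+\log n)/n$ in $\alpha_n$ pays for testing the hypotheses in $I$. If they are left untested, the proof shows that $\alpha_n=\alpha-2/n$ suffices.

The constants in Theorem 3.2.B are very large, so this part is an asymptotic statement. It says little about power at practical sample sizes.

### 4.2. Models covered by the results

Since $\mu$ is arbitrary, the results extend to random means by conditioning. This covers non-null observations with law $\mathcal N(\nu_i,\sigma_i^2)$, $\sigma_i\ge\sigma$, as in Jin and Cai (2007). It also covers the two-groups model in which each hypothesis is non-null independently with probability $\varepsilon<1/2$. There the FDR is at most $\alpha+e^{-2n(1/2-\varepsilon)^2}$, by Hoeffding's inequality.

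A second example is testing under equicorrelation, studied for one-sided alternatives by Carpentier et al. (2021). Let

$$X_i=\nu_i+\varsigma\sqrt\varrho\,W+\varsigma\sqrt{1-\varrho}\,Z_i,$$

where $W$ is an independent standard Gaussian variable, $\varsigma>0$ and $\varrho\in[0,1)$ are unknown, and more than half of the $\nu_i$ vanish. Given $W$, this is model (1). Hence $R_n$ controls the FDR for the two-sided hypotheses $\nu_i=0$ at every $n$. If the non-null proportion stays away from $1/2$, it also mimics the oracle that knows $\varsigma$, $\varrho$ and $W$.

### 4.3. Comparison with the Pareto model

Carpentier and Kim (2014) must remove from their model the distributions that leave the envelope only beyond the horizon. This cannot be detected, yet it changes the tail coefficient. Here nothing has to be removed. Theorem 3.1 needs the envelope only at one point below the horizon $T_n$, where it can be checked. Observations far beyond this point are damped by a Gaussian window in the proof.

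## 5. Technical proofs

The constant $K$ may change from line to line. We use the standard facts that $\bar\Phi/\phi$ is decreasing on $\mathbb R$, and that $\phi(x)/\bar\Phi(x)\le1+x$ and $2\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$. The first one gives

$$\bar\Phi(t-u)\ge e^{tu-u^2/2}\,\bar\Phi(t),\qquad u\ge0.\tag{6}$$

All the constructions are equivariant under changes of location and scale. In Sections 5.1 and 5.2 we therefore take $\theta=0$ and $\sigma=1$.

### 5.1. Proof of Theorem 3.1

Part A follows from the first lemma, since $F$ has the form required in (3). Let $\hat F_n$ be the empirical distribution function of the whole sample.

**Lemma 5.1.** *Each of the events $\{\|\hat F_I-F\|_\infty\ge\rho_n\}$ and $\{\|\hat F_n-F\|_\infty\ge\rho_n\}$ has probability at most $2/n$.*

The second lemma says that a large atom can be located from low frequencies. We write $\hat\gamma(y)=\int e^{ixy}\gamma(dx)$.

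**Lemma 5.2.** *For $c_0\in(0,1]$ there are $\xi_0\in(0,1/8]$ and $K$, depending only on $c_0$, with the following property. For $j=0,1$, let $\gamma_j=a_j\delta_{b_j}+\nu_j$ have mass at most one, where $\nu_j$ is a positive measure of mass $e_j$. Assume that*

$$b_0=0,\qquad a_0,a_1\ge1/4,\qquad a_0-e_0\ge c_0,\qquad a_1-e_1\ge-\xi_0.$$

*Let $w_0,w_1\ge0$ with $w_0w_1=0$, let $Y>0$, and suppose that*

$$\big|e^{-w_0y^2}\hat\gamma_0(y)-e^{-w_1y^2}\hat\gamma_1(y)\big|\le\xi\le\xi_0\qquad\text{for }|y|\le Y.$$

*Then $(w_0+w_1)Y^2+|b_1|Y\le K(e_0+e_1+\xi)$.*

We now prove Part B. Work on $E$, and fix $(\varepsilon',\theta',\sigma')\in C_n$ together with $F'$ as in (3). Then $\|F-F'\|_\infty\le2\rho_n$. We give the index $0$ to the truth and the index $1$ to this candidate. Thus $F_j=G_j*\mathcal N(0,\sigma_j^2)$, where $G_j=(1-\varepsilon_j)\delta_{\theta_j}+\varepsilon_jQ_j$.

**Step 1. A crude bound.** Choose $A\ge1$ such that $(3/2-\bar\varepsilon)(1-2\bar\Phi(A))>1$. The law $F'$ gives mass at least $(1-\bar\varepsilon)(1-2\bar\Phi(A))-4\rho_n$ to $[-A,A]$. It gives mass at least $(1-2\bar\Phi(A))/2$ to $[\theta'-A\sigma',\theta'+A\sigma']$.

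For large $n$ these two lower bounds sum to more than one. So the intervals meet, and $F'([-A,A])>1/2$. The density of $F'$ is at most $1/(2\sigma')$, so that $\sigma'\le2A$. Hence $\sigma'$ and $|\theta'|$ are both at most $K_0=3A^2$.

**Step 2. Windowed transforms.** Take $\xi_0$ from Lemma 5.2 with $c_0=(1-2\bar\varepsilon)/2$. Set $\lambda=\xi_0/K_0^2$ and $\kappa_j=1/(1+\lambda\sigma_j^2)\in[8/9,1]$. A Gaussian integral gives, for $z\in\mathbb C$,

$$\Psi_j(z):=\int e^{zx-\lambda x^2/2}\,dF_j(x)=e^{v_jz^2}H_j(z),\qquad v_j=\frac{\kappa_j\sigma_j^2}{2},$$

where

$$H_j(z)=\sqrt{\kappa_j}\int e^{\kappa_j(uz-\lambda u^2/2)}\,dG_j(u)=:\int e^{zx}\gamma_j(dx).$$

The functions $H_j$ are entire. The measure $\gamma_j$ has mass at most one. It is the sum of an atom of mass $a_j=\sqrt{\kappa_j}(1-\varepsilon_j)e^{-\kappa_j\lambda\theta_j^2/2}$ at $b_j=\kappa_j\theta_j$, and of a positive measure of mass $e_j\le\sqrt{\kappa_j}\,\varepsilon_j$. Since $\lambda\theta'^2\le\xi_0$ and $\varepsilon'\le1/2$, the conditions of Lemma 5.2 on $a_j,b_j,e_j$ hold.

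Let $v=\min(v_0,v_1)\le1/2$ and $w_j=v_j-v$. Define

$$\Delta(z)=e^{w_0z^2}H_0(z)-e^{w_1z^2}H_1(z)=e^{-vz^2}\big(\Psi_0(z)-\Psi_1(z)\big).$$

Then $\Delta(iy)$ is the difference that appears in Lemma 5.2. Integrating by parts,

$$|\Psi_0(z)-\Psi_1(z)|\le2\rho_n\int|z-\lambda x|\,e^{x\operatorname{Re}z-\lambda x^2/2}\,dx\le K\rho_n(1+|z|)\,e^{|z|^2/(2\lambda)}.$$

Hence $|\Delta(z)|\le K\rho_n(1+|z|)e^{|z|^2/\lambda}$. Put $s=\lambda(1+t)/2$. Since $t\le T_n$ and $\lambda\le1/8$, we have $s^2/\lambda\le\log(n)/64$ for large $n$. As $\rho_n\le2n^{-1/4}\sqrt{\log n}$, we obtain for large $n$

$$|\Delta(z)|\le n^{-1/5}\qquad\text{for }|z|\le s.\tag{7}$$

Lemma 5.2 with $Y=s$ now gives $(w_0+w_1)s^2\le K$.

**Step 3. The envelope bounds $\Delta$ on a strip.** If $t\ge1$, then $s\le\lambda t$. Using $\kappa_0\lambda\le1$ and (6),

$$e^{\kappa_0(\pm us-\lambda u^2/2)}\le\big(e^{t|u|-u^2/2}\big)^{\kappa_0\lambda}\le1+\frac{\bar\Phi(t-|u|)}{\bar\Phi(t)}.$$

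Moreover $\int\bar\Phi(t-|u|)\,dG_0(u)\le F(\{|x|\ge t\})$. So the envelope (2) gives $H_0(\pm s)\le1+D$. If $t<1$, then $s\le\lambda$ and the integrand is at most $e^{1/2}$, so the same bound holds.

By (7), we then have $H_1(\pm s)\le e^{w_0s^2}H_0(\pm s)+1\le K$. On the strip $|\operatorname{Re}z|\le s$, convexity gives $|H_j(z)|\le\max\{H_j(s),H_j(-s)\}$. There we also have $|e^{w_jz^2}|\le e^{w_js^2}$. Therefore, for a constant $K_1\ge1$,

$$|\Delta(z)|\le K_1\qquad\text{for }|\operatorname{Re}z|\le s.\tag{8}$$

**Step 4. Extrapolation to higher frequencies.** The map $\zeta\mapsto(4s/\pi)\arctan\zeta$ sends the unit disc onto the strip $|\operatorname{Re}z|<s$. It sends $\{|\zeta|\le1/2\}$ into $\{|z|\le s\}$, because $\operatorname{artanh}(1/2)<\pi/4$. It sends $i\tanh(\pi y/(4s))$ to $iy$.

We apply Hadamard's three circles theorem to the composition of $\Delta$ with this map. By (7) and (8), for $r\in[1/2,1)$ its modulus on $\{|\zeta|\le r\}$ is at most $K_1n^{-\vartheta/5}$, where

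$$\vartheta=\frac{\log(1/r)}{\log2}\ge1-r.$$

Take $M=L_n/(2\pi)$ and $r=\tanh(\pi M/4)$. Then $1-r\ge e^{-\pi M/2}=(\log n)^{-1/4}$. For large $n$ and $|y|\le Ms$, it follows that

$$|\Delta(iy)|\le K_1\exp\big(-(\log n)^{3/4}/5\big)\le\xi_n.$$

**Step 5. Conclusion.** Lemma 5.2 with $Y=Ms$ gives

$$|v_1-v_0|\,M^2s^2+\kappa_1|\theta'|\,Ms\le K(\varepsilon+\varepsilon'+\xi_n).$$

Since $v_1-v_0=\kappa_0\kappa_1(\sigma'^2-1)/2$ and $s=\lambda(1+t)/2$, this implies (4). ∎

*Proof of Lemma 5.1.* Fix $x$ and $u\in\mathbb R$. The quantity $\mathbb E\,e^{um\hat F_I(x)}$ is the average, over subsets of size $m$, of products of the positive numbers $1+(e^u-1)\Phi(x-\mu_i)$. By Maclaurin's inequality it is at most $(1+(e^u-1)F(x))^m$, which is a binomial moment generating function. Hoeffding's bound therefore applies:

$$\mathbb P\big(|\hat F_I(x)-F(x)|\ge\rho_n/2\big)\le2e^{-m\rho_n^2/2}=2n^{-2}.$$

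Take a union bound over the points $F^{-1}(j/m)$, $1\le j<m$. Between these points use monotonicity and $1/m\le\rho_n/2$. The same argument applies to $\hat F_n$, with the same points. ∎

*Proof of Lemma 5.2.* Let $w=w_0+w_1$, and choose $j$ with $w_j=0$. The weight $k(y)=Y^{-1}(1-|y|/Y)_+$ has integral one and a nonnegative Fourier transform. Hence, if $w>0$,

$$\frac14\le a_j\le\int k(y)e^{-ib_jy}\hat\gamma_j(y)\,dy\le\xi+\frac1Y\int e^{-wy^2}dy=\xi+\sqrt{\frac{\pi}{wY^2}}.$$

As $\xi\le1/8$, this gives $wY^2\le B:=64\pi$. Set $\xi_0=c_0e^{-B}/3$.

Suppose that $|b_1|Y>\pi$, and take $y=\pi/|b_1|$. The real part of $e^{-w_0y^2}\hat\gamma_0(y)$ is at least $e^{-B}c_0=3\xi_0$. The real part of $e^{-w_1y^2}\hat\gamma_1(y)$ is at most $\max(0,e_1-a_1)\le\xi_0$. This contradicts the hypothesis, so $|b_1|Y\le\pi$.

Finally, let $d=e_0+e_1+\xi$. The hypothesis at $y=0$ and at $y=Y$ gives

$$|a_0-a_1|\le d,\qquad\big|a_0e^{-w_0Y^2}-a_1e^{-w_1Y^2+ib_1Y}\big|\le d.$$

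Therefore $|1-e^\omega|\le8e^Bd$, where $\omega=(w_0-w_1)Y^2+ib_1Y$. The function $(e^\omega-1)/\omega$ has no zero on the compact rectangle $|\operatorname{Re}\omega|\le B$, $|\operatorname{Im}\omega|\le\pi$. Hence $|\omega|\le Kd$. ∎

### 5.2. Proof of Theorem 3.2

Ties among the $X_i$ have probability zero. Let $U$ be the largest proportion of elements of $I$ among the $j$ largest, or among the $j$ smallest, observations, as $j$ ranges over $1,\dots,n$. If $J$ indexes the observations lying in the union of a left and a right half-line, then

$$|J\cap I|\le U|J|.\tag{9}$$

This applies to $\mathrm{BH}^*(\beta)$. It also applies to $R_n$, because $S_+$ and $S_-$ are monotone.

An element of $I$ with rank $j$ from either end contributes at most $1/j$ to the corresponding proportions. Since $I$ is independent of the data,

$$\mathbb E\,U\le\frac{2m}{n}\sum_{j=1}^n\frac1j\le\frac{2m(1+\log n)}{n}.\tag{10}$$

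**Proof of [A.]** We may assume that $\alpha_n>0$. Condition on $I$ and $(X_i)_{i\in I}$, and suppose that $E$ holds. Then $\bar p$ is a fixed function, and Theorem 3.1.A gives

$$\bar p(X_i)\ge(1-\varepsilon)\,p_i^*.\tag{11}$$

We use the usual leave-one-out argument. Exactly $\hat k$ indices outside $I$ are rejected. For $i\in\mathcal H_0\setminus I$, let $\hat k_i\ge1$ be the value of $\hat k$ when $\bar p(X_i)$ is replaced by $0$. It is independent of $X_i$, and it equals $\hat k$ when $i\in R_n$. Since $p_i^*$ is uniform, (11) gives

$$\mathbb E\,\frac{\mathbf 1\{i\in R_n\}}{\max(\hat k,1)}\le\mathbb E\,\frac{\mathbf 1\{(1-\varepsilon)p_i^*\le\alpha_n\hat k_i/n\}}{\hat k_i}\le\frac{\alpha_n}{(1-\varepsilon)n}.$$

There are at most $(1-\varepsilon)n$ such indices, so they contribute at most $\alpha_n$ to the FDR. By (9), the indices in $I$ contribute at most $U$ to the false discovery proportion. Altogether, the FDR is at most $\alpha_n+\mathbb P(E^c)+\mathbb E\,U\le\alpha$.

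**Proof of [B.]** We work on the event where $E$ holds, $\|\hat F_n-F\|_\infty<\rho_n$ and $U\le n^{-1/4}$. By Lemma 5.1, (10) and Markov's inequality, it has probability at least $1-n^{-1/5}$ for large $n$.

By (11), every $i\in R_n$ satisfies $p_i^*\le\alpha|R_n|/((1-\varepsilon)n)$. This gives the second inclusion.

For the first one, let $\beta\in[\alpha/2,\alpha]$ and $k=|\mathrm{BH}^*(\beta)|$. We may assume that $k\ge1$. Define $t_0$ by $2\bar\Phi(t_0)=\beta k/n$, so that $\mathrm{BH}^*(\beta)=\{i:|X_i|\ge t_0\}$. For large $n$,

$$t_0\le\sqrt{2\log(n/\beta)}\le3T_n.$$

Put $t=\min(t_0,T_n)$. Then $1+t_0\le3(1+t)$.

**Step 1. The envelope holds at $t$.** Let $u=2\bar\Phi(t)\ge\beta k/n$ and $j=\lfloor un/\beta\rfloor+1$. Since $j>k$, the maximality of $k$ gives

$$\#\{i:|X_i|\ge t\}\le\#\{i:p_i^*\le\beta j/n\}\le j-1\le un/\beta.$$

For large $n$ we have $\rho_n\le\bar\Phi(T_n)\le\bar\Phi(t)$. Hence

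$$F(\{|x|\ge t\})\le\frac{2\bar\Phi(t)}{\beta}+2\rho_n\le\Big(\frac4\alpha+2\Big)\bar\Phi(t).$$

This is (2) with $D=4/\alpha+2$. Theorem 3.1.B holds simultaneously for all $t$, so it applies to this random point.

**Step 2. All candidates have nearly the correct tail at $t_0$.** By (4), every $(\varepsilon',\theta',\sigma')\in C_n$ satisfies

$$(1+t_0)|\theta'|+(1+t_0)^2|\sigma'-1|\le d:=K_2\,\frac{\varepsilon+\varepsilon'+\xi_n}{L_n},$$

where $K_2$ depends only on $\alpha$ and $\bar\varepsilon$. For large $n$ we have $d\le1/2$, so that $\sigma'\ge1/2$ and

$$\frac{t_0\pm\theta'}{\sigma'}\ge t_0-\frac{2d}{1+t_0}.$$

The hazard rate $\phi/\bar\Phi$ is at most $1+t_0$ on $(-\infty,t_0]$. Therefore

$$(1-\varepsilon')\,\bar\Phi\Big(\frac{t_0\pm\theta'}{\sigma'}\Big)\le e^{-\varepsilon'+2d}\,\bar\Phi(t_0).$$

When $L_n\ge2K_2$, the term $-\varepsilon'$ absorbs the part of $2d$ that involves $\varepsilon'$. Taking the supremum over $C_n$, and using the monotonicity of $S_\pm$, we get

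$$\bar p(X_i)\le\exp\Big(2K_2\frac{\varepsilon+\xi_n}{L_n}\Big)\frac{\beta k}{n}\qquad\text{for all }i\in\mathrm{BH}^*(\beta).\tag{12}$$

**Step 3. Conclusion.** Take $\beta=\alpha(1-\eta_n)$ with $\eta_n=(2K_2+1)(\varepsilon+\xi_n)/L_n$. For large $n$, we have $\beta\ge\alpha/2$ and

$$\beta\exp\Big(2K_2\frac{\varepsilon+\xi_n}{L_n}\Big)\le\alpha e^{-\xi_n/L_n}\le\alpha_n(1-n^{-1/4}).$$

By (9), the number $k'=|\mathrm{BH}^*(\beta)\setminus I|$ is at least $(1-n^{-1/4})k>0$. So (12) gives $\bar p(X_i)\le\alpha_nk'/n$ for all $i\in\mathrm{BH}^*(\beta)$. By (5) it follows that $\hat k\ge k'$, and then that $\mathrm{BH}^*(\beta)\subseteq R_n$. ∎

### 5.3. Proof of Theorem 3.3

We construct two priors that give almost the same law to the data, but have different null variances. The non-null means that hide this difference must have exponential tails. Otherwise they could produce discoveries themselves and lower the threshold.

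Let $\ell=\sqrt{\log n}$, $N=\lceil2\log n\rceil$ and $M=\log N$.

**Step 1. Two Lévy measures.** For $h\in(0,1]$, define

$$\chi(z)=1-\tanh^{2N}(z/4),\qquad\psi(z)=\frac{z^2}{2}-\frac{1-\cos(hz)}{h^2}.$$

Both functions are even, and analytic in a neighbourhood of the strip $|\operatorname{Im}z|\le3$. On this strip, $|\tanh(z/4)|\le1$ and $|\cosh(z/4)|^2\ge e^{|\operatorname{Re}z|/2}/8$. Using $|1-u^N|\le N|1-u|$ for $|u|\le1$, and Taylor's formula for $\psi$, we get

$$|\chi(z)|\le\min\big(2,\,8Ne^{-|\operatorname{Re}z|/2}\big),\qquad|\psi(z)|\le Kh^2|z|^4.$$

Let

$$g(x)=-\frac1{2\pi}\int\psi(y)\chi(y)e^{-ixy}\,dy.$$

This function is real and even. Shifting the contour to $\operatorname{Im}y=\mp3$ gives $|g(x)|\le Kh^2M^5e^{-3|x|}$, with an absolute constant $K$. We take $h^2=c_1M^{-5}$, where $c_1$ is an absolute constant small enough that $\int e^{2|x|}|g(x)|\,dx\le1/100$.

Set $b=\bar\varepsilon h^2/4$. With $g_\pm$ the positive and negative parts of $g$, define

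$$\nu_0=b\Big(\frac{\delta_h+\delta_{-h}}{2h^2}+g_+(x)\,dx\Big),\qquad\nu_1=b\,g_-(x)\,dx.$$

Then $\nu_0(\mathbb R)\le\bar\varepsilon/2$ and $\int e^{2|x|}\nu_1(dx)\le b/100$.

Since $\psi(0)=0$, Fourier inversion gives $\int(1-\cos xy)g(x)\,dx=\psi(y)\chi(y)$. As $\tanh(1/2)<1/2$, we obtain for $|y|\le2$

$$\int(1-\cos xy)(\nu_0-\nu_1)(dx)=\frac{by^2}{2}-b\,\psi(y)\tanh^{2N}(y/4)=\frac{by^2}{2}+O(n^{-2}).\tag{13}$$

Below, $b\to0$, and every negative power of $n$ is $o(b)$.

**Step 2. The two priors.** Let $G_j$ be the law of $Y_j/\ell$, where $Y_j$ is compound Poisson with Lévy measure $\nu_j$. Put $v=b/\ell^2$ and $q=n^{-1/2}$.

- Under $\mathbb P_0$, $\sigma^2=1$ and the $\mu_i$ are i.i.d. with law $(1-q)G_0+q\,\mathcal N(n,v)$.
- Under $\mathbb P_1$, $\sigma^2=1+v$ and the $\mu_i$ are i.i.d. with law $(1-q)G_1+q\,\delta_n$.

In both cases $\mathbb P_j(\mu_i\ne0)\le\bar\varepsilon/2+q$. Hence, outside an event of exponentially small probability, $(\mu,\sigma)\in\mathcal S(\bar\varepsilon)$ and $\theta=0$.

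The two laws of $X_i$ share the component $q\,\mathcal N(n,1+v)$. Their other components are $F_0=G_0*\mathcal N(0,1)$ and $F_1=G_1*\mathcal N(0,1+v)$. By (13), the characteristic functions of $F_0$ and $F_1$ differ by at most $Kn^{-2}e^{-s^2/2}$ for $|s|\le2\ell$. They differ by at most $e^{-s^2/2}$ elsewhere.

By Plancherel's identity, the two densities are within $Kn^{-2}$ in $L^2$. We use the Cauchy–Schwarz inequality on $[-n,n]$, and the bounded second moments outside this interval. This shows that they are within $Kn^{-3/2}$ in $L^1$. So the two laws of $(X_1,\dots,X_n)$ are within $Kn^{-1/2}$ in total variation.

**Step 3. The number of oracle rejections.** Let $\beta=\alpha(1-b/20)$. Let $k^*$ be the number of Benjamini–Hochberg rejections at level $\beta$ for the values $2\bar\Phi(|X_i|)$. These are the oracle $p$-values under $\mathbb P_0$, but we study $k^*$ under $\mathbb P_1$. Define $k_0$ and $t$ by

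$$k_0=\Big\lceil\frac{nq}{1-\beta(1+0.3b)}\Big\rceil,\qquad2\bar\Phi(t)=\frac{\beta k_0}{n}.$$

Then $k_0$ is of order $\sqrt n$, and $t^2\sim\log n$. By (6), for large $n$,

$$\bar\Phi\Big(\frac{t}{\sqrt{1+v}}\Big)\ge\exp\Big(\frac{t^2v}{2(1+v)}\Big)\bar\Phi(t)\ge e^{0.45b}\,\bar\Phi(t).$$

Also $G_1(\{0\})\ge e^{-b/100}$. So the binomial variable $\#\{i:|X_i|\ge t\}$ has mean at least

$$nq-1+(1+0.4b)\beta k_0\ge k_0+0.1\,\beta bk_0-2.$$

By Chebyshev's inequality it is at least $k_0$ with probability $1-o(b)$, and then $k^*\ge k_0$.

Next let $S=\#\{i:|X_i|>2\ell\}$. A Chernoff bound with exponent $\ell$ gives $F_1(\{|x|>2\ell\})\le Kn^{-3/2}$. Hence $S\le(1+n^{-1/8})nq$ with probability $1-o(b)$.

Let $\mathcal A$ be the event on which both $k^*\ge k_0$ and this bound on $S$ hold.

**Step 4. So many rejections are too many under $\mathbb P_1$.** Let $|x|\le2\ell$. The ratio of the density of $X_i$ at $x$ to the $\mathcal N(0,1+v)$ density is at most

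$$(1-q)\int e^{2\ell|u|}\,dG_1(u)+\frac1n\le(1-q)\exp\Big(\int(e^{2|u|}-1)\,\nu_1(du)\Big)+\frac1n.$$

The prior probability that $\mu_i=0$ is at least $(1-q)e^{-\nu_1(\mathbb R)}$. Therefore, for large $n$,

$$\mathbb P_1(\mu_i=0\mid X_i=x)\ge1-b/50.$$

The pairs $(\mu_i,X_i)$ are independent. Condition on the data and on the randomization of $R$. On $\mathcal A\cap\{|R|\ge k^*\}$, the conditional expectation of the proportion of indices $i\in R$ with $\mu_i=0$ is at least

$$\Big(1-\frac b{50}\Big)\Big(1-\frac S{k_0}\Big)\ge\Big(1-\frac b{50}\Big)\big(\beta(1+0.3b)-n^{-1/8}\big)\ge\alpha\Big(1+\frac b5\Big)$$

for large $n$.

**Step 5. Conclusion.** Since $R$ is $\alpha$-uniform over $\mathcal S(\bar\varepsilon)$, averaging over the prior gives

$$\alpha+o(b)\ge\alpha\Big(1+\frac b5\Big)\big(\mathbb P_1(|R|\ge k^*)-o(b)\big).$$

Thus $\mathbb P_1(|R|<k^*)\ge b/6$ for large $n$. By Step 2, $\mathbb P_0(|R|<k^*)\ge b/6-o(b)$. Hence some $(\mu,1)\in\mathcal S(\bar\varepsilon)$ with $\theta=0$ satisfies

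$$\mathbb P\big(|R|<|\mathrm{BH}^*(\beta)|\big)\ge b/20.$$

Finally, $M\le2L_n$ for large $n$, so $b/20\ge\eta_n'$ for a suitable absolute constant $c$. Since $\mathrm{BH}^*$ increases with its level, the theorem follows. ∎
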